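\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title[Edgeworth expansions for the elephant random walk]
{A Short Proof of the Edgeworth Expansions and Optimal Rates for the Elephant Random Walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the uniform Edgeworth expansions of Murahara and
Tokumitsu for the elephant random walk with memory parameter $0\le p\le3/4$,
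and of their optimal rates in the local and central limit theorems.
Our remainder is never of larger order than theirs, and it is of smaller order
when $1/2<p\le5/8$ and the first step is biased.
The proof needs no information on the roots of the elephant polynomials.
Two inductions on a single recurrence control the cumulants, and cutting one
edge of the random recursive tree gives the decay of the characteristic function.
\end{abstract}

\maketitle

\section{Introduction}
Murahara and Tokumitsu~\cite{MT} recently found the exact order of the error in
the local and central limit theorems for the elephant random walk (ERW).
Their results rest on two uniform Edgeworth expansions.
We derive these expansions from three elementary lemmas, each valid on the whole
parameter range, and then recover all of the rates.

\subsection{Model and notation}
The ERW of Sch\"utz and Trimper~\cite{ST} has two parameters $p,q\in[0,1]$.
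Take independent random variables $X_1$, $(\eta_n)_{n\ge2}$ and $(U_n)_{n\ge2}$,
where $X_1$ and $\eta_n$ are signs equal to $+1$ with probabilities $q$ and $p$,
respectively, and $U_n$ is uniform on $\{1,\dots,n-1\}$. The walk is
\[
 S_n=X_1+\dots+X_n,\qquad X_n=\eta_nX_{U_n}\quad(n\ge2).
\]
We write $\PP_q$ and $\EE_q$ for probability and expectation.
We always assume $0\le p\le3/4$, the range in which $S_n$ is asymptotically
normal~\cite{CGS}. Following~\cite{MT}, set
\[
 \alpha=2p-1\in[-1,1/2],\qquad \beta=2q-1,\qquad \HH_n=\sum_{j=1}^n\frac1j .
\]
Let $\mu_n$, $v_n^2$ and $\kappa_r(n)$ be the mean, the variance and the $r$th
cumulant of $S_n$ under $\PP_q$, and put
\[
 Z_n=\frac{S_n-\mu_n}{v_n},\qquad f_n(\xi)=\EE_qe^{\ii\xi Z_n},\qquad
 \lambda_r=\lambda_r(n)=\frac{\kappa_r(n)}{r!\,v_n^r}.
\]
The standard normal density and distribution function are $\varphi$ and $\Phi$,
and the Hermite polynomials $H_j$ are defined by $\varphi H_j=(-1)^j\varphi^{(j)}$.

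All error terms will be expressed through
\begin{equation}\label{eq:scales}
 a=\max\Bigl(\alpha,\frac1{10}\Bigr),\qquad
 B_r(n)=\sum_{j=1}^n\Bigl(\frac nj\Bigr)^{ra},\qquad
 L_r=\frac{B_r(n)}{v_n^r},\qquad
 \varepsilon_n=\frac{n^a}{v_n}.
\end{equation}
The $L_r$ play the role of the Lyapunov ratios of a sum of independent signs with
weights $(n/j)^a$. The cutoff $1/10$ lets us treat both signs of $\alpha$
together without enlarging the remainder, which is
\[
 \rho_n=L_6+|\beta|\varepsilon_n^5 .
\]

We write $x_n\asymp y_n$ when $x_n=O(y_n)$ and $y_n=O(x_n)$.
Implied constants, and the positive constants $c$ and $C$, depend only on $p$ and
on any subscripts shown. The exception is the discussion of optimal rates
(Lemma~\ref{lem:lower} and Theorems~\ref{thm:localrate} and~\ref{thm:cdfrate}),
where $q$ is fixed and constants may depend on it.
Estimates involving $v_n$ are asserted for large $n$.

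\subsection{Main results: Edgeworth expansions}
The principal result is the expansion of the point probabilities.

\begin{theorem}\label{thm:local}
Let $0\le p\le3/4$. With $x=(s-\mu_n)/v_n$,
\[
 \frac{v_n}2\,\PP_q(S_n=s)
 =\varphi(x)\bigl\{1+\lambda_3H_3(x)+\lambda_4H_4(x)\bigr\}+O(\rho_n),
\]
uniformly in $q\in[0,1]$ and in the integers $s\equiv n\pmod2$.
Moreover, $\lambda_3$, $\lambda_4$ and $\rho_n$ tend to zero uniformly in $q$, so
the local central limit theorem holds uniformly in $q$ and $s$.
\end{theorem}

Its counterpart for distribution functions has an extra error term caused by the lattice.

\begin{theorem}\label{thm:cdf}
Let $0\le p\le3/4$. Uniformly in $q\in[0,1]$ and $x\in\R$,
\[
 \PP_q(Z_n\le x)=\Phi(x)-\varphi(x)\bigl\{\lambda_3H_2(x)+\lambda_4H_3(x)\bigr\}
 +O\bigl(v_n^{-1}+\rho_n\bigr).
\]
\end{theorem}

\begin{remark}
These statements imply Theorems 1.1 and 1.2 of~\cite{MT}.
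To compare the remainders, let $G_k(n)$ be $n$, $n\log n$ or $n^{2k\alpha}$
according as $2k\alpha<1$, $2k\alpha=1$ or $2k\alpha>1$.
The remainder in~\cite{MT} is
\[
 \mathcal R_n=
 \begin{cases}
 n^{-2},&-1\le\alpha\le0,\\
 G_3(n)n^{-3}+|\beta|n^{\alpha-5/2}G_2(n),&0<\alpha<1/2,\\
 \HH_n^{-3}+|\beta|\HH_n^{-5/2},&\alpha=1/2,
 \end{cases}
\]
whereas \eqref{eq:scales} and the variance estimate \eqref{eq:var} below give
\[
 \rho_n\asymp
 \begin{cases}
 n^{-2},&-1\le\alpha\le1/10,\\
 G_3(n)n^{-3}+|\beta|n^{5\alpha-5/2},&1/10<\alpha<1/2,\\
 \HH_n^{-3}+|\beta|\HH_n^{-5/2},&\alpha=1/2.
 \end{cases}
\]
Since $G_3(n)\ge n$ and $G_2(n)\ge n^{4\alpha}$ for $n\ge3$, we always have
$\rho_n=O(\mathcal R_n)$. For $0<\alpha\le1/4$ and fixed $\beta\ne0$ we have
$\rho_n=o(\mathcal R_n)$.
\end{remark}

\subsection{Main results: Optimal rates}
For a centering $b_n$ and a scale $d_n$, consider the errors
\begin{align*}
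 E_n&=\sup_{s\equiv n\ (\mathrm{mod}\ 2)}
 \Bigl|\frac{d_n}2\PP_q(S_n=s)-\varphi\Bigl(\frac{s-b_n}{d_n}\Bigr)\Bigr|,\\
 D_n&=\sup_{x\in\R}\Bigl|\PP_q\Bigl(\frac{S_n-b_n}{d_n}\le x\Bigr)-\Phi(x)\Bigr|.
\end{align*}
The \emph{exact} normalization is $(b_n,d_n)=(\mu_n,v_n)$.
The \emph{asymptotic} normalization is $b_n=0$, with $d_n^2=n/(3-4p)$ for $p<3/4$
and $d_n^2=n\log n$ for $p=3/4$.
The next two theorems collect the four rate statements of~\cite{MT}.
(For the asymptotic normalization with $p<3/4$, the local error used there is
$\sqrt{3-4p}\,E_n$.)

\begin{theorem}\label{thm:localrate}
For fixed $p\in[0,3/4]$ and $q\in[0,1]$, the exact order of $E_n$ is the one shown
in Table~\ref{tab:local}.
\end{theorem}

\begin{table}[ht]
\centering
\caption{The order of the local error $E_n$.}\label{tab:local}
\begin{tabular}{lll}
\hline
Normalization&$q=1/2$&$q\ne1/2$\\
\hline
\noalign{\smallskip}
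Exact&
$\begin{cases}n^{-1},&p<5/8\\ n^{-1}\log n,&p=5/8\\ n^{8p-6},&5/8<p<3/4\\
(\log n)^{-2},&p=3/4\end{cases}$&
$\begin{cases}n^{-1},&p\le7/12\\ n^{6p-9/2},&7/12<p<3/4\\
(\log n)^{-3/2},&p=3/4\end{cases}$\\
\noalign{\smallskip}
Asymptotic&
$\begin{cases}n^{-1},&p\le1/2\\ n^{4p-3},&1/2<p<3/4\\
(\log n)^{-1},&p=3/4\end{cases}$&
$\begin{cases}n^{-1},&p\le1/4\\ n^{2p-3/2},&1/4<p<3/4\\
(\log n)^{-1/2},&p=3/4\end{cases}$\\
\noalign{\smallskip}
\hline
\end{tabular}
\end{table}

\begin{theorem}\label{thm:cdfrate}
For fixed $p\in[0,3/4]$ and $q\in[0,1]$, and under either normalization,
$D_n\asymp E_n+v_n^{-1}$. Hence the exact order of $D_n$ is the one shown in
Table~\ref{tab:cdf}.
\end{theorem}

\begin{table}[ht]
\centering
\caption{The order of the Kolmogorov distance $D_n$.}\label{tab:cdf}
\begin{tabular}{lll}
\hline
Normalization&$q=1/2$&$q\ne1/2$\\
\hline
\noalign{\smallskip}
Exact&
$\begin{cases}n^{-1/2},&p\le11/16\\ n^{8p-6},&11/16<p<3/4\\
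(\log n)^{-2},&p=3/4\end{cases}$&
$\begin{cases}n^{-1/2},&p\le2/3\\ n^{6p-9/2},&2/3<p<3/4\\
(\log n)^{-3/2},&p=3/4\end{cases}$\\
\noalign{\smallskip}
Asymptotic&
$\begin{cases}n^{-1/2},&p\le5/8\\ n^{4p-3},&5/8<p<3/4\\
(\log n)^{-1},&p=3/4\end{cases}$&
$\begin{cases}n^{-1/2},&p\le1/2\\ n^{2p-3/2},&1/2<p<3/4\\
(\log n)^{-1/2},&p=3/4\end{cases}$\\
\noalign{\smallskip}
\hline
\end{tabular}
\end{table}

\subsection{Related work and proof strategy}
\subsubsection{Gaussian approximation and local limit theorems}
Upper bounds of Berry--Esseen type for the ERW were proved before~\cite{MT} by
Fan, Hu, and Ma~\cite{FHM}, by Dedecker, Fan, Hu, and Merlev\`ede~\cite{DFHM},
and by Qin~\cite{Qin}. Peres and Qin~\cite{PQ} bounded the transition
probabilities of general step-reinforced walks, and Trinas and Valle~\cite{TV}
proved a local limit theorem for $3/4<p<1$.

The proof in~\cite{MT} is the only earlier proof of the expansions that we know.
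It writes the moment generating function in terms of the elephant polynomials of
Gu\'erin, Laulin, and Raschel~\cite{GLRpoly} and a companion sequence.
It then establishes interlacing of roots, positivity of residues, and estimates
for power sums formed from the roots. The logarithm is expanded separately for
$\alpha=-1$, $-1<\alpha<0$, $\alpha=0$, $0<\alpha<1/2$ and $\alpha=1/2$.
The Fourier tails are handled by concentration of the number of leaves of a
random recursive tree, supplemented by the root analysis at $\alpha=-1$ and
$\alpha=1/2$. None of these steps is needed here.

\subsubsection{Proof strategy}
The expansions follow from three facts.
\begin{enumerate}
\item For each fixed $r\ge5$, $\lambda_r=O_r(\rho_n)$. This is an induction on $r$
(Lemma~\ref{lem:fixed}).
\item The function $f_n$ decays faster than any power on the inversion interval,
uniformly in $n$. Cutting one edge of the tree reduces this to a differential
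inequality $Y'\le Y^2$ (Lemma~\ref{lem:decay}).
\item A crude geometric bound holds for all $\lambda_r$ at once. This is an
induction on $n$ (Lemma~\ref{lem:all}).
\end{enumerate}
The bound in (3) need not be sharp, because (1) takes care of as many terms of
the cumulant series as we like. This is why the roots need not be located.

\subsubsection{Sources of the ideas}
The recurrence for the moment generating function is the one used
in~\cite{GLRpoly,MT}. From~\cite{MT} we also take the expansion variable
$\sinh z$ and the sign argument for the third cumulant, and our concluding steps
(Fourier inversion, smoothing, and change of normalization) follow theirs.
Induction on the order is the usual method of moments for recurrences of this
type; see Hwang, Chern, and Duh~\cite{HCD}.
Lemma~\ref{lem:all} is a condition of Statulevi\v cius type (see~\cite{DJS}).
We prove it with majorants on shrinking discs, a device familiar from the
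Cauchy--Kovalevskaya theorem (see~\cite{Nirenberg}).
The tree representation is due to K\"ursten~\cite{Kursten}, and the uniform
splitting of a random recursive tree is classical. Its limiting form for $p>3/4$
is the fixed-point equation of~\cite{GLRfix}, which is used there to show that the
characteristic function of the limit decays.
Gaining one power of decay at a time from a convolution inequality is an idea
that we take from the work of Fill and Janson~\cite{FJ} on Quicksort.

\subsection{Organization of the paper}
Sections~\ref{sec:fixed}, \ref{sec:decay} and~\ref{sec:all} prove facts (1), (2)
and (3). Section~\ref{sec:lower} gives lower bounds for the third and fourth
cumulants, which are needed only for the rates.
Section~\ref{sec:local} proves Theorems~\ref{thm:local} and~\ref{thm:localrate},
and Section~\ref{sec:cdf} proves Theorems~\ref{thm:cdf} and~\ref{thm:cdfrate}.
The only result quoted from the literature is Esseen's smoothing inequality, in
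Section~\ref{sec:cdf}.

\section{Finite-time recurrences and cumulants of fixed order}\label{sec:fixed}
For $1\le j\le n$, put $\Pi_r(j,n)=\prod_{i=j}^{n-1}(1+r\alpha/i)$.
Since $\log(1+r\alpha/i)=r\alpha/i+O_r(i^{-2})$ for large $i$,
\begin{equation}\label{eq:Pi}
 |\Pi_r(j,n)|\le C_r(n/j)^{r\alpha},\qquad\text{and}\qquad
 \Pi_r(j,n)\ge c_r(n/j)^{r\alpha}\quad\text{if }j+r\alpha>0 .
\end{equation}
The conditional mean of $X_{n+1}$ given $X_1,\dots,X_n$ is $\alpha S_n/n$. Hence
$\mu_{n+1}=(1+\alpha/n)\mu_n$ and $\EE_qS_{n+1}^2=(1+2\alpha/n)\EE_qS_n^2+1$.
Induction gives the formulas of~\cite{ST}:
\begin{equation}\label{eq:moments}
 \mu_n=\beta\,\Pi_1(1,n),\qquad
 \EE_qS_n^2=
 \begin{cases}
 \dfrac{n-2\alpha\Pi_2(1,n)}{1-2\alpha},&\alpha<1/2,\\[2mm]
 n\HH_n,&\alpha=1/2.
 \end{cases}
\end{equation}
Therefore, uniformly in $q$,
\begin{equation}\label{eq:var}
 v_n^2\asymp n\quad(\alpha<1/2),\qquad v_n^2\asymp n\HH_n\quad(\alpha=1/2).
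\end{equation}
In both cases $L_2\asymp1$ and $\varepsilon_n\to0$.
The largest of the weights $(n/j)^a$ is $n^a$. Together with the Cauchy--Schwarz
inequality, this gives
\begin{equation}\label{eq:lyap}
 \varepsilon_n^r\le L_r,\qquad L_{r+1}\le\varepsilon_nL_r,\qquad L_4^2\le L_2L_6 .
\end{equation}
In particular, $\rho_n=O(\varepsilon_n^4)\to0$.

Let $M_n(z)=\EE_qe^{zS_n}$, and let $K_n(z)=\log M_n(z)=\sum_{r\ge1}\kappa_r(n)z^r/r!$
near the origin. The identity $e^{zX_{n+1}}=\cosh z+X_{n+1}\sinh z$ yields
$M_{n+1}=M_n\cosh z+(\alpha/n)M_n'\sinh z$, that is,
\begin{equation}\label{eq:K}
 K_{n+1}(z)=K_n(z)+\log\cosh z+\log\Bigl(1+\frac\alpha n\,K_n'(z)\tanh z\Bigr).
\end{equation}
Write $m_s=\alpha\kappa_s(n)/n$, so that
\begin{equation}\label{eq:inner}
 \frac\alpha n\,K_n'(z)\tanh z=\frac{\tanh z}{z}\sum_{s\ge1}\frac{m_sz^s}{(s-1)!}.
\end{equation}
The coefficient of $z^r$ in \eqref{eq:K} now reads
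\begin{equation}\label{eq:kappa}
 \kappa_r(n+1)=\Bigl(1+\frac{r\alpha}n\Bigr)\kappa_r(n)+P_r(n),
\end{equation}
where $P_r(n)$ is a polynomial in $m_1,\dots,m_{r-1}$ whose coefficients depend
only on $r$. As $\log\cosh z$ and $z^{-1}\tanh z$ are even, each of its monomials
$m_{s_1}\cdots m_{s_k}$ (with $k\ge0$) satisfies
\begin{equation}\label{eq:weights}
 s_i<r,\qquad s_1+\dots+s_k\le r,\qquad s_1+\dots+s_k\equiv r\pmod2 .
\end{equation}
Iterating \eqref{eq:kappa} from any time $n_0\le n$, we obtain
\begin{equation}\label{eq:solve}
 \kappa_r(n)=\Pi_r(n_0,n)\kappa_r(n_0)+\sum_{j=n_0}^{n-1}\Pi_r(j+1,n)P_r(j).
\end{equation}

The next lemma determines the size of the remainder in both expansions.

\begin{lemma}\label{lem:fixed}
For all $n\ge1$, we have $|\kappa_r(n)|\le C_rB_r(n)$ if $r$ is even, and
$|\kappa_r(n)|\le C_r|\beta|n^{ra}$ if $r$ is odd. Consequently,
\begin{equation}\label{eq:small}
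 \lambda_3^2+\lambda_4^2=O(\rho_n),\qquad \lambda_r=O_r(\rho_n)\quad(r\ge5).
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $r$; the case $r=1$ follows from \eqref{eq:Pi} and \eqref{eq:moments}.
Since $B_s(n)=O_s(n+n^{sa}\HH_n)$, the induction hypothesis gives, for $s<r$,
\[
 |m_s|\le C_s(1+n^{sa-1}\HH_n)\quad(s\text{ even}),\qquad
 |m_s|\le C_s|\beta|n^{sa-1}\quad(s\text{ odd}).
\]
Insert these bounds into a monomial of $P_r(n)$ and multiply out.
Apart from a possible constant term, each term is $O_r(n^{ta-l}\HH_n^r)$, where
$l\ge1$ is the number of factors that contribute a power of $n$, and $t$ is the
sum of their indices. By \eqref{eq:weights}, either $l=1$ and $t\le r-1$, or
$l\ge2$ and $t\le r$. In both cases $ta-l\le ra-1-a$.
If $r$ is odd, every monomial has an odd index, so there is no constant term and
every term carries a factor $|\beta|$. Thus
\[
 |P_r(n)|\le C_r
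 \begin{cases}
 1+n^{ra-1-a}\HH_n^r,&r\text{ even},\\
 |\beta|\,n^{ra-1-a}\HH_n^r,&r\text{ odd}.
 \end{cases}
\]
The initial value $\kappa_r(1)$ is a polynomial in $\beta$, which vanishes at
$\beta=0$ when $r$ is odd. By \eqref{eq:Pi}, \eqref{eq:solve} and $\alpha\le a$,
\[
 |\kappa_r(n)|\le C_r\Bigl(n^{ra}|\kappa_r(1)|+\sum_{j<n}(n/j)^{ra}|P_r(j)|\Bigr).
\]
Since $\sum_jj^{-1-a}\HH_j^r<\infty$ and $n^{ra}\le B_r(n)$, the induction closes.

We have shown that $\lambda_r=O_r(L_r)$ for even $r$ and
$\lambda_r=O_r(|\beta|\varepsilon_n^r)$ for odd $r$.
Now \eqref{eq:small} follows from \eqref{eq:lyap}.
\end{proof}

\section{Fourier bounds from splitting the random tree}\label{sec:decay}
The following bound disposes of all frequencies outside a neighborhood of the origin.

\begin{lemma}\label{lem:decay}
For every integer $k\ge1$, we have $|f_n(\xi)|\le C_k|\xi|^{-k}$ whenever
$1\le|\xi|\le\pi v_n/2$.
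\end{lemma}

\begin{proof}
Fix $\theta=|\xi|/v_n\in(0,\pi/2]$ and put
\[
 y_j=|\EE_1e^{\ii\theta S_j}|\in[0,1],\qquad \Sigma=\sum_{j\ge1}y_j\in[1,\infty].
\]
Under $\PP_q$ the walk is $X_1$ times an independent walk with law $\PP_1$, so
$|f_n(\xi)|\le y_n$. Below, $S'$ and $S''$ are independent walks with law $\PP_1$,
independent of $\eta_2$.

\emph{Step 1: a convolution inequality.}
Let $\ell\ge2$, and form a tree on $\{1,\dots,\ell\}$ by joining each $i\ge2$ to
$U_i$. Delete the edge $\{1,2\}$ and let $V$ be the component of $2$.
For a set $I$ with $2\in I\subset\{2,\dots,\ell\}$, the event $V=I$ says that each
$U_i$ with $3\le i\le\ell$ lies on the same side of the partition $\{I,I^c\}$ as $i$.
Given this event, the $U_i$ are still independent, and each is uniform on the
earlier vertices of its own side. Hence, under $\PP_1$ and given $|V|=j$, the sum
$S_\ell$ has the law of $S'_{\ell-j}+\eta_2S''_j$. Counting the sets $I$ and the
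admissible values of the $U_i$ gives
\[
 \PP_1(|V|=j)=\binom{\ell-2}{j-1}\frac{(j-1)!\,(\ell-j-1)!}{(\ell-1)!}=\frac1{\ell-1}
 \qquad(1\le j<\ell).
\]
Therefore
\begin{equation}\label{eq:conv}
 (\ell-1)y_\ell\le\sum_{j=1}^{\ell-1}y_jy_{\ell-j}.
\end{equation}
In each product one index is at least $\ell/2$, so
$y_\ell\le(4\Sigma/\ell)\max_{\ell/2\le j<\ell}y_j$.
Since also $y_1=1\le\Sigma$, induction on $k$ gives
$y_\ell\le C_k(\Sigma/\ell)^k$ for all $\ell\ge1$ and $k\ge0$.
It thus suffices to prove that
\begin{equation}\label{eq:goal}
 \Sigma/n\le C|\xi|^{-1/2}.
\end{equation}

\emph{Step 2: a bound for $\Sigma$ from its first terms.}
For $0\le t<1$ let $Y(t)=\sum_{j\ge1}y_jt^{j-1}$, so that $1\le Y(t)\le1/(1-t)$.
By \eqref{eq:conv}, $Y'\le Y^2$. Hence $t+1/Y(t)$ is nondecreasing, and comparison
with its limit as $t\uparrow1$ gives
\[
 \frac1\Sigma\ge\frac{1-(1-t)Y(t)}{Y(t)}
 \ge(1-t)\bigl\{1-(1-t)Y(t)\bigr\}
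 =(1-t)^2\sum_{j\ge1}(1-y_j)t^{j-1}.
\]
Take $t=1-1/m$ with an integer $m\ge2$. Using $t^{m-1}\ge1/e$ and
$1-y_j\ge(1-y_j^2)/2$, we get
\begin{equation}\label{eq:Sigma}
 \frac1\Sigma\ge\frac1{em^2}\sum_{j=1}^m\EE\sin^2\frac{\theta(S_j'-S_j'')}2 .
\end{equation}

\emph{Step 3: the choice of $m$.}
We have $\PP_1(S_2=0)=1-p\ge1/4$, and from $0$ the next step is fair.
So $S_3$ takes each of the values $\pm1$ with probability at least $1/8$, and
\eqref{eq:Sigma} with $m=3$ gives $1/\Sigma\ge c\sin^2\theta$. Thus $\Sigma\le C\theta^{-2}$.
If $\alpha<1/2$, then \eqref{eq:var} yields $\Sigma/n\le C\xi^{-2}$, and
\eqref{eq:goal} follows.

Let $\alpha=1/2$. If $\theta>n^{-1/4}$, the same bound gives
$\Sigma/n\le Cn^{-1/2}$, which implies \eqref{eq:goal} because $|\xi|\le\pi n/2$.
If $\theta\le n^{-1/4}$, take $m=\lfloor n^{1/4}\rfloor$.
The arguments of the sines in \eqref{eq:Sigma} then lie in $[-1,1]$, so by
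\eqref{eq:var} for $q=1$,
\[
 \frac1\Sigma\ge\frac{c\,\theta^2}{m^2}\sum_{j=1}^m\operatorname{Var}(S_j')
 \ge c'\theta^2\log n .
\]
Since $v_n^2\asymp n\log n$, we again obtain $\Sigma/n\le C\xi^{-2}$.
\end{proof}

\section{Analytic logarithms and cumulants of all orders}\label{sec:all}
Set
\[
 \gamma=\max(\alpha,1/e),\qquad \Delta_n=v_n/n^\gamma .
\]
By \eqref{eq:var}, $\Delta_n^2\asymp\sum_{j\le n}j^{-2\gamma}\to\infty$.
The constant $1/e$ is chosen so that
\begin{equation}\label{eq:gamma}
 |1+\alpha y|\le e^{\gamma y}\qquad(y\ge0).
\end{equation}
Indeed, $1+\alpha y\le e^{\alpha y}$ and $-(1+\alpha y)\le y\le e^{y/e}$.

The next lemma allows us to truncate the cumulant series.

\begin{lemma}\label{lem:all}
There is a constant $C$ such that $|\lambda_r|\le(C/\Delta_n)^{r-2}$ for all $r\ge3$.
\end{lemma}

\begin{proof}
Use the variable $w=\sinh z$, in which $\tanh z\,\frac{d}{dz}$ becomes
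$\mathcal D=w\frac{d}{dw}$, and write $u_n=\mathcal DK_n=\sum_{r\ge1}u_{n,r}w^r$.
Since $\log\cosh z=\frac12\log(1+w^2)$, applying $\mathcal D$ to \eqref{eq:K} gives
\begin{equation}\label{eq:u}
 u_{n+1}=u_n+\frac\alpha n\mathcal Du_n
 -\frac{\alpha^2u_n}{n(n+\alpha u_n)}\,\mathcal Du_n+\frac{w^2}{1+w^2}.
\end{equation}
For a power series $h=\sum_rh_rw^r$, put $\|h\|_x=\sum_r|h_r|x^r$.
This norm is submultiplicative and increasing in $x$.
We absorb the derivatives in \eqref{eq:u} by shrinking the radius at each step. Let
\[
 x_1=\frac1{10},\qquad x_{n+1}=x_n\exp\Bigl(-\frac\gamma n-n^{-3/2}\Bigr),\qquad
 A_n=\frac14+2\sum_{j=2}^nx_j^2 .
\]
Then $cn^{-\gamma}\le x_n\le n^{-\gamma}/10$. Hence $A_n=O(\Delta_n^2)$, and
$A_n\le\sqrt n/2$ for every $n\ge1$ because $2\gamma\ge1/2$. We claim that
\begin{equation}\label{eq:major}
 \|u_n\|_{x_n}\le A_n\qquad(n\ge1).
\end{equation}

From $M_1(z)=\cosh z+\beta\sinh z$ we get $u_1=t(t+\beta)/(1+\beta t)$, where
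$t=\tanh z=w(1+w^2)^{-1/2}$. As $\|t\|_{1/10}\le1/9$, the claim holds for $n=1$.
Suppose that it holds for $n$. Then
\[
 \Bigl\|\frac{\alpha^2u_n}{n(n+\alpha u_n)}\Bigr\|_{x_{n+1}}
 \le\frac{A_n}{n(n-A_n)}\le n^{-3/2}.
\]
The operator $\mathcal D$ multiplies the $r$th coefficient by $r$, so \eqref{eq:u} gives
\[
 \|u_{n+1}\|_{x_{n+1}}\le
 \sum_{r\ge1}\Bigl(\Bigl|1+\frac{r\alpha}n\Bigr|+rn^{-3/2}\Bigr)|u_{n,r}|\,x_{n+1}^r
 +2x_{n+1}^2 .
\]
By \eqref{eq:gamma}, the factor in parentheses is at most
$e^{r\gamma/n}(1+rn^{-3/2})\le(x_n/x_{n+1})^r$.
The right side is therefore at most $\|u_n\|_{x_n}+2x_{n+1}^2\le A_{n+1}$, which
proves \eqref{eq:major}.

For $|z|\le x_n/2$ we have $|\sinh z|<x_n$. Thus the series
$K_n(z)=\sum_ru_{n,r}(\sinh z)^r/r$ continues $K_n$ analytically to this disc, where
$|K_n|\le A_n$. Cauchy's estimate gives
\[
 |\lambda_r|\le A_n\Bigl(\frac2{x_nv_n}\Bigr)^r\le C\Delta_n^2\Bigl(\frac C{\Delta_n}\Bigr)^r,
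\]
and the lemma follows after enlarging $C$.
\end{proof}

\section{Lower bounds for the third and fourth cumulants}\label{sec:lower}
This section is used only for the rates. Define $e_n=L_4+|\beta|\varepsilon_n^3$.
By \eqref{eq:lyap},
\begin{equation}\label{eq:negligible}
 \rho_n\le\varepsilon_n^2e_n=o(e_n).
\end{equation}
From \eqref{eq:scales} and \eqref{eq:var} we read off
\begin{equation}\label{eq:orders}
 L_4\asymp
 \begin{cases}
 n^{-1},&\alpha<1/4,\\ n^{-1}\log n,&\alpha=1/4,\\ \varepsilon_n^4,&\alpha>1/4,
 \end{cases}
 \qquad
 \varepsilon_n\asymp
 \begin{cases}
 n^{a-1/2},&\alpha<1/2,\\ (\log n)^{-1/2},&\alpha=1/2.
 \end{cases}
\end{equation}
Hence, for fixed $q$,
\begin{equation}\label{eq:en}
 e_n\asymp L_4\quad\text{if }\beta=0\text{ or }\alpha\le1/6,\qquad
 e_n\asymp\varepsilon_n^3\quad\text{otherwise}.
\end{equation}
The next lemma shows that the Edgeworth correction has exactly this size.

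\begin{lemma}\label{lem:lower}
For fixed $p$ and $q$, we have $|\lambda_3|+|\lambda_4|\asymp e_n$.
\end{lemma}

\begin{proof}
The upper bound is contained in Lemma~\ref{lem:fixed}.
Expanding \eqref{eq:K} and \eqref{eq:inner} to fourth order gives
\begin{align*}
 P_3(n)&=-2m_1(1+3m_2-m_1^2),\\
 P_4(n)&=-\tfrac23-12\bigl(m_2+\tfrac13\bigr)^2+m_1(8m_1-12m_3+24m_1m_2-6m_1^3).
\end{align*}
By \eqref{eq:en}, the following three cases suffice for the lower bound.
In each we combine \eqref{eq:solve} with \eqref{eq:Pi}.

If $\alpha<1/4$, then $m_1,m_3\to0$ and $m_2=O(1)$ by Lemma~\ref{lem:fixed}.
So there is an $n_0\ge5$ such that $P_4(j)\le-1/2$ for all $j\ge n_0$.
Keeping only the terms with $j\ge n/2$ in the sum, we get
$-\kappa_4(n)\ge cn-Cn^{4\alpha}$. Thus $|\lambda_4|\ge cL_4$.

If $\alpha\ge1/4$ and $\beta=0$, then $m_1=0$. So $P_4(j)\le-2/3$ for all $j$, and
$\kappa_4(1)=-2$. Hence $-\kappa_4(n)\ge\frac23\sum_{j=1}^n\Pi_4(j,n)\ge cB_4(n)$,
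and again $|\lambda_4|\ge cL_4$.

Finally, let $\alpha>1/6$ and $\beta\ne0$. By symmetry we may assume $\beta>0$.
Then $0<m_1\le1/2$ and $m_2\ge0$, so $P_3(j)<0$ for all $j$.
Also $\kappa_3(1)=-2\beta(1-\beta^2)\le0$. Hence
$-\kappa_3(n)\ge-P_3(1)\Pi_3(2,n)\ge cn^{3\alpha}$, and $|\lambda_3|\ge c\varepsilon_n^3$.
\end{proof}

\section{The local Edgeworth expansion and optimal rates in the local CLT}\label{sec:local}
The Fourier transform of $\varphi H_j$ is $(\ii\xi)^je^{-\xi^2/2}$.
So the signed density $\varphi\,(1+\lambda_3H_3+\lambda_4H_4)$ has Fourier transform
\[
 g_n(\xi)=e^{-\xi^2/2}\bigl\{1+\lambda_3(\ii\xi)^3+\lambda_4(\ii\xi)^4\bigr\}.
\]
Lemmas~\ref{lem:fixed}, \ref{lem:decay} and~\ref{lem:all} combine into one
estimate, which yields both expansions.

\begin{proposition}\label{prop:main}
Uniformly in $q\in[0,1]$ and real $\xi\ne0$,
\[
 \bigl|f_n(\xi)\mathbf 1_{\{|\xi|\le\pi v_n/2\}}-g_n(\xi)\bigr|
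 \le C\rho_n\min(|\xi|,\xi^{-2}).
\]
\end{proposition}

\begin{proof}
If $\alpha<1/2$, both $\varepsilon_n$ and $1/\Delta_n$ have the order of a negative
power of $n$. If $\alpha=1/2$, they are equal. Since $\rho_n\ge\varepsilon_n^6$, we
can fix an integer $N=N(p)\ge3$ such that $\Delta_n^{-N}=O(\rho_n)$.

Suppose that $|\xi|\ge\Delta_n^{1/4}$. By Lemma~\ref{lem:decay} and the boundedness
of $\lambda_3$ and $\lambda_4$, each of the two terms on the left is
\[
 O(|\xi|^{-4N-2})=O(\Delta_n^{-N}\xi^{-2})=O(\rho_n\xi^{-2}).
\]

Suppose next that $|\xi|\le\Delta_n^{1/4}$; for large $n$ the indicator is then $1$.
By Lemma~\ref{lem:all},
\[
 \sum_{r\ge3}|\lambda_r||\xi|^r\le C|\xi|^3/\Delta_n\le1,
\]
and the identity theorem gives $f_n(\xi)=\exp(-\xi^2/2+Q+W)$, where
\[
 Q=\lambda_3(\ii\xi)^3+\lambda_4(\ii\xi)^4,\qquad W=\sum_{r\ge5}\lambda_r(\ii\xi)^r .
\]
By Lemma~\ref{lem:all} again, the terms of $W$ with $r\ge N+2$ contribute
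$O(\Delta_n^{-N}|\xi|^{N+2})$. The finitely many other terms, and $|Q|^2$, are
bounded by means of \eqref{eq:small}. As $|Q|+|W|\le1$, it follows that
\[
 |e^{Q+W}-1-Q|\le C(|W|+|Q|^2)\le C\rho_n|\xi|^5(1+|\xi|)^N .
\]
Multiplying by $e^{-\xi^2/2}$ gives the required bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Since $S_n\equiv n\pmod2$, Fourier inversion on a lattice of span $2$ gives, for
$s\equiv n\pmod2$ and $x=(s-\mu_n)/v_n$,
\[
 \frac{v_n}2\PP_q(S_n=s)=\frac1{2\pi}\int_{-\pi v_n/2}^{\pi v_n/2}f_n(\xi)e^{-\ii x\xi}\,d\xi .
\]
By Proposition~\ref{prop:main}, this differs by $O(\rho_n)$ from
\[
 \frac1{2\pi}\int_\R g_n(\xi)e^{-\ii x\xi}\,d\xi
 =\varphi(x)\{1+\lambda_3H_3(x)+\lambda_4H_4(x)\}.
\]
The last assertion of the theorem follows from \eqref{eq:small} and
$\rho_n=O(\varepsilon_n^4)$.
\end{proof}

Both normalizations can be treated by one argument.

\begin{proof}[Proof of Theorem~\ref{thm:localrate}]
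Put
\[
 \delta_n=\frac{\mu_n-b_n}{d_n},\qquad \zeta_n=\frac{v_n}{d_n}-1,\qquad
 \tau_n=|\delta_n|+|\zeta_n|+e_n .
\]
By \eqref{eq:moments} and \eqref{eq:orders}, $\tau_n\to0$.
If $x=(s-b_n)/d_n$, then $(s-\mu_n)/v_n=(x-\delta_n)/(1+\zeta_n)$.
For $\psi=\Phi$ or $\psi=\varphi H_j$, the first and second derivatives of
$(\delta,\zeta)\mapsto\psi((x-\delta)/(1+\zeta))$ are bounded near the origin,
uniformly in $x\in\R$. Hence Theorem~\ref{thm:local}, Taylor's formula and
\eqref{eq:negligible} give, uniformly in $s$,
\begin{equation}\label{eq:profile}
 \frac{d_n}2\PP_q(S_n=s)-\varphi(x)
 =\varphi(x)\bigl\{\delta_nH_1+\zeta_nH_2+\lambda_3H_3+\lambda_4H_4\bigr\}(x)+o(\tau_n).
\end{equation}
The functions $\varphi H_1,\dots,\varphi H_4$ are linearly independent, and all
norms on their span are equivalent. By Lemma~\ref{lem:lower}, the main term of
\eqref{eq:profile} therefore has supremum norm of exact order $\tau_n$ on $\R$.
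Its derivative is $O(\tau_n)$, so restricting $x$ to a lattice of mesh $2/d_n$
changes this norm by $o(\tau_n)$. We conclude that
\begin{equation}\label{eq:Etau}
 E_n\asymp\tau_n .
\end{equation}

For the exact normalization, $\tau_n=e_n$. Then \eqref{eq:orders} and
\eqref{eq:en} give the first row of Table~\ref{tab:local}.

For the asymptotic normalization, $(1+\zeta_n)^2=1+\omega_n-\delta_n^2$, where by
\eqref{eq:moments}
\[
 \omega_n=-\frac{2\alpha\Pi_2(1,n)}n\quad(\alpha<1/2),\qquad
 \omega_n=\frac{\HH_n-\log n}{\log n}\quad(\alpha=1/2).
\]
Thus $\tau_n\asymp|\delta_n|+|\omega_n|+e_n$. Let $t_n=n^\alpha/v_n$.
By \eqref{eq:Pi}, and since $\HH_n-\log n$ has a positive limit,
$|\omega_n|\asymp t_n^2$ for $\alpha>0$; for $\alpha\le0$ both are $O(1/n)$.
Similarly, $|\delta_n|\asymp|\beta|t_n$ for $\alpha>-1$; for $\alpha=-1$ both are
$O(1/n)$. Finally, $c/n\le e_n\le C(1/n+t_n^2)$ by \eqref{eq:orders} and
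\eqref{eq:en}. Hence
\[
 \tau_n\asymp n^{-1}+t_n^2+|\beta|t_n .
\]
Since $t_n\asymp n^{2p-3/2}$ for $p<3/4$ and $t_n\asymp(\log n)^{-1/2}$ for
$p=3/4$, this is the second row of the table.
\end{proof}

\section{The distribution-function expansion and optimal rates in the CLT}\label{sec:cdf}
We use Esseen's smoothing inequality in the following form~\cite[Chapter~V, \S1]{Petrov}.
Let $F$ be a distribution function, and let $G$ be a differentiable function of
bounded variation with $G(-\infty)=0$ and $G(\infty)=1$. If $f$ and $g$ are their
Fourier--Stieltjes transforms, then for every $T>0$,
\begin{equation}\label{eq:esseen}
 \sup_x|F(x)-G(x)|\le\int_{-T}^T\frac{|f(\xi)-g(\xi)|}{|\xi|}\,d\xi
 +\frac{C_0}T\sup_x|G'(x)|,
\end{equation}
where $C_0$ is an absolute constant.

\begin{proof}[Proof of Theorem~\ref{thm:cdf}]
In \eqref{eq:esseen}, let $F$ be the distribution function of $Z_n$, and take
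$G=\Phi-\varphi\,(\lambda_3H_2+\lambda_4H_3)$ and $T=\pi v_n/2$.
Then $G'=\varphi\,(1+\lambda_3H_3+\lambda_4H_4)$ is integrable and uniformly bounded,
and $g=g_n$. The integral is $O(\rho_n)$ by Proposition~\ref{prop:main}, and the last
term is $O(1/v_n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cdfrate}]
Keep the notation $\delta_n,\zeta_n,\tau_n$ of Section~\ref{sec:local}.
Theorem~\ref{thm:cdf} and the Taylor expansion used for \eqref{eq:profile} give,
uniformly in $x$,
\[
 \PP_q\Bigl(\frac{S_n-b_n}{d_n}\le x\Bigr)-\Phi(x)
 =-\varphi(x)\bigl\{\delta_n+\zeta_nH_1+\lambda_3H_2+\lambda_4H_3\bigr\}(x)
 +o(\tau_n)+O(v_n^{-1}).
\]
As before, the main term has supremum norm of exact order $\tau_n$. Hence
\[
 c\tau_n-Cv_n^{-1}\le D_n\le C(\tau_n+v_n^{-1}).
\]
By Theorem~\ref{thm:local}, $S_n$ has an atom of mass at least $c/v_n$ at a lattice
point nearest to $\mu_n$. Since $\Phi$ is continuous, $D_n$ is at least half of
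this mass. So $v_n^{-1}=O(D_n)$, and the lower bound above then gives
$\tau_n=O(D_n)$. Therefore $D_n\asymp\tau_n+v_n^{-1}$, which by \eqref{eq:Etau} is
the first assertion. Table~\ref{tab:cdf} now follows from Table~\ref{tab:local}
and \eqref{eq:var}.
\end{proof}

\end{document}
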